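\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The flipping heuristic for square contact representations can cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1993, Oded Schramm showed that triangulations of a quadrilateral can be
represented by tilings of a rectangle with squares. Stefan Felsner later
proposed a heuristic for finding such a tiling: guess a transversal
structure, solve a linear system, and let the negative entries of the
solution dictate a move in the distributive lattice of transversal
structures. Felsner, Schrezenmaier and Steiner extended the heuristic to
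equiangular $K$-gons and conjectured that it always terminates. I show that
the conjecture fails for $K=4$. With rectangles of prescribed shapes, the
heuristic can fall into a cycle of length four on a graph with eleven inner
vertices. It can also cycle when all the tiles are squares, even on a
triangulation that has no separating cycle of length three or four.
\end{abstract}

\section{Statement of results.}

This paper concerns a method, due to Felsner~\cite{Fel}, for tiling a
rectangle by squares that touch one another in a prescribed way. The method
is the case $K=4$ of the heuristic for equiangular $K$-gons of Felsner,
Schrezenmaier and Steiner~\cite{FSS2}. The reported experiments with it have
all succeeded~\cite[Section~4]{FSS1}, and it was conjectured in~\cite{FSS2}
that the heuristic terminates from every starting point.

Theorem~\ref{thm1} is a small counterexample in which the tiles are
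rectangles of prescribed shapes; it is proved in Section~2.
Theorem~\ref{thm2}, proved in Section~3, is a counterexample with squares.
Theorem~\ref{thm3}, proved in Section~4, shows that the strongest
connectivity hypothesis used in this subject does not rescue the method.
Section~5 describes earlier work and what is left open.

Some terminology is needed first. A {\bf layout} is a dissection of a
rectangle, the {\bf frame}, into finitely many rectangular {\bf tiles}, no
four of which share a point. A {\bf contact} is the intersection of two
tiles, or of a tile and a side of the frame, when that intersection has
positive length. The {\bf contact graph} has a vertex for each tile and each
side of the frame. Its edges are the contacts, together with a $4$-cycle
through the sides of the frame. Contact graphs are triangulations of a
quadrilateral without separating triangles~\cite{KK}; I will call such a
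graph simply a {\bf triangulation}. Its {\bf inner} vertices and edges are
those that come from tiles and contacts.

A {\bf transversal structure} $T$ on a triangulation $G$ is the
combinatorial type of a layout with contact graph $G$. It records, for each
inner edge, whether the contact is horizontal or vertical, and which
endpoint is above or to the left. A contact between tiles $u$ and $v$ is
{\bf flippable} if one of its ends is a corner of $u$ but not of $v$, and
the other is a corner of $v$ but not of $u$. To {\bf flip} it is to shrink
it to a point and let it grow again in the perpendicular direction, still
between $u$ and $v$. This changes $T$ but not $G$.

Give each inner vertex $v$ a {\bf shape} $c_v>0$, the desired ratio of width
to height. Squares are the case $c_v=1$. To a transversal structure $T$ we
attach a linear system, with a variable $y_v$ for each inner vertex and a
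variable $x_e$ for each inner edge. For each $v$, the $x_e$ along the left
side of $v$ sum to $y_v$, and so do those along the right side. The $x_e$
along the top of $v$ sum to $c_vy_v$, and so do those along the bottom. One
more equation fixes the scale, by giving the frame a prescribed positive
width or height. The system has a unique solution. If that solution is
non-negative, it describes a dissection with the desired shapes, in which
contacts are allowed to shrink to points.

The {\bf flipping heuristic} starts from any transversal structure and
solves its system. It stops if no variable is negative. Otherwise it encodes
$T$ as an orientation, with prescribed outdegrees, of the graph of angles of
$G$, whose faces correspond to edges of $G$. It reverses the directed cycles
that separate the negative variables from the non-negative ones, and it
repeats with the resulting structure. A flippable contact corresponds to a
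face bounded by a directed $4$-cycle, and reversing that cycle flips the
contact. Only the simplest case of the rule will occur below:

\begin{quote}
(F) Suppose that every $y_v$ is positive, that every negative $x_e$ belongs
to a flippable contact, and that no two of these contacts lie in a common
triangle of $G$. Then the step flips exactly these contacts.
\end{quote}

\noindent
The theorems therefore hold for every version of the heuristic that obeys
(F). A {\bf cycle of length four} will mean four distinct transversal
structures that the heuristic visits periodically.

\begin{theorem}\label{thm1}
There is a triangulation with eleven inner vertices on which, for a
non-empty open set of shapes, the flipping heuristic has a cycle of length
four.
\end{theorem}

\begin{theorem}\label{thm2}
There is a triangulation on which the flipping heuristic for squares has a
cycle of length four. No variable vanishes at any point of the cycle, and
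the triangulation is the contact graph of a layout made of squares.
\end{theorem}

Schramm's theorem~\cite{Sch} produces squares of positive size when there
are no separating cycles of length three or four, so one might hope that the
heuristic terminates at least on these graphs.

\begin{theorem}\label{thm3}
There is a triangulation without separating $4$-cycles on which the flipping
heuristic for squares has a cycle of length four.
\end{theorem}

\section{Eleven rectangles.}

This section proves Theorem~\ref{thm1}. I first rewrite the linear system in
terms of a height function. I then describe a layout in which four contacts
are very short, and reduce the behavior of these contacts to a computation
with a $4\times4$ matrix.

A {\bf segment} of a layout is a maximal horizontal or vertical line segment
made of sides of tiles. The first proposition is the electrical
correspondence of Brooks, Smith, Stone and Tutte~\cite{BSST}.

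\begin{proposition}\label{Pheight}
Fix $T$, the shapes, and a frame height $H>0$. Up to translation, there is
exactly one way to assign a height to each horizontal segment and an
abscissa to each vertical segment so that the frame has height $H$ and the
signed width of each tile $v$ is $c_v$ times its signed height. The signed
heights of the tiles and the signed lengths of the contacts then form the
solution of the linear system. This solution depends continuously on the
shapes and on $H$, and the frame has positive width.
\end{proposition}

\begin{proof}
Given a solution of the linear system, read $x_e$ as a rightward or upward
displacement along the contact $e$. The total displacement around each tile
is zero, so the displacements define coordinates of the stated kind.
Conversely, such coordinates give a solution.

Make a network whose nodes are the horizontal segments, with an edge of
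conductance $c_v$ joining the top and bottom of each tile $v$. The signed
widths of the tiles just above an inner horizontal segment have the same sum
as those of the tiles just below it. So the height function is harmonic, and
it is determined by its boundary values $0$ and $H$. Conversely, the
currents of this harmonic function are the differences of a function on the
planar dual, whose nodes are the vertical segments. This function gives the
abscissae. The width of the frame is the total current, which is positive,
and continuity is clear.
\end{proof}

I will call these coordinates the {\bf drawing} of $T$. In a drawing, some
contacts may have negative length.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.15]
\draw (0,0) rectangle (10,4.8);
\draw (3,0)--(3,4.8) (5.4,0)--(5.4,4.8) (7,0)--(7,4.8);
\draw (0,3.3)--(5.4,3.3) (0,1.5)--(5.4,1.5) (3,2.4)--(10,2.4);
\node at (1.3,4.05){$A_1$}; \node at (1.3,2.4){$A_2$};
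\node at (1.3,0.75){$A_3$};
\node at (4.2,4.05){$B_1$}; \node at (4.2,2.85){$B_2$};
\node at (4.2,1.95){$B_3$}; \node at (4.2,0.75){$B_4$};
\node at (6.2,3.8){$C_1$}; \node at (6.2,1.0){$C_2$};
\node at (8.6,3.8){$D_1$}; \node at (8.6,1.0){$D_2$};
\draw[very thick,->] (2.72,3.58)--(3.28,3.02);
\draw[very thick,->] (3.28,1.78)--(2.72,1.22);
\draw[very thick,->] (5.12,2.68)--(5.68,2.12);
\draw[very thick,->] (7.28,2.68)--(6.72,2.12);
\node at (3.25,3.55){$P$}; \node at (3.25,1.22){$Q$};
\node at (5.65,2.65){$X$}; \node at (6.75,2.65){$Y$};
\end{tikzpicture}
\end{center}
\caption{The base dissection and its four valves (not to scale).}
\end{figure}

Figure~1 shows the {\bf base dissection}. It has four columns $A,B,C,D$, of
widths $w_A,w_B,w_C,w_D$. The tiles $B_1,\dots,B_4$ have heights
$h_1,\dots,h_4$, and these determine all the other heights. The horizontal
lines inside a column are its {\bf cuts}. Write
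\[
\theta=(w_A,w_B,w_C,w_D;\,h_1,h_2,h_3,h_4),\qquad
\theta_0=(800,120,40,2400;\,30,6,5,30).
\]
At $\theta_0$ the frame has height $H=71$, and the cuts of $B$ are at heights
$41$, $35$ and $30$.

There are four points where four tiles meet. Each carries a {\bf valve},
directed from a {\bf source} column to a {\bf target} column. The valve is
an edge from the tile above the cut in the source to the tile below the cut
in the target:
\[
P=A_1B_2,\qquad Q=B_3A_3,\qquad X=B_2C_2,\qquad Y=D_1C_2 .
\]
Let $G_0$ be the graph formed by these four edges, the contacts of the base
dissection, and the outer $4$-cycle.

A valve can be made into a contact in two ways. It is {\bf joined} if we
break the vertical line there and move the upper piece toward the target
relative to the lower piece; the contact is then horizontal. It is
{\bf split} if we break the horizontal line and raise the cut of the target
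above the cut of the source; the contact is then vertical. The pieces of any
one line form a path, so all these displacements can be made at once. Thus
each set $\sigma\subseteq\{P,Q,X,Y\}$ of joined valves gives a transversal
structure $T_\sigma$ on $G_0$. The valves are flippable in every $T_\sigma$,
flipping one adds it to $\sigma$ or removes it, and no two of them lie in a
common triangle.

It remains to choose the shapes. Given $\theta$ and a small number $t$,
alter the base dissection by lowering the following cuts:
\[
\text{the upper cut of $A$ by }16t,\qquad
\text{the lower cut of $A$ by }t,
\]
\[
\text{the cut of $C$ by }80t,\qquad
\text{the cut of $D$ by }10t.
\]
Call the resulting heights of the cuts their {\bf nominal heights}, and let
$c(\theta,t)$ be the list of shapes of the resulting eleven rectangles. From
now on, drawings have frame height $H=h_1+h_2+h_3+h_4$.

\begin{definition}
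In the drawing of $T_\sigma$, the {\bf gap} $g_j$ of a valve $j$ is the
height of its cut in the target minus the height of its cut in the source.
The {\bf flow} $f_j$ is the signed length of the contact if $j$ is joined,
and is $0$ if $j$ is split.
\end{definition}

So a joined valve has $g_j=0$ and its variable is $f_j$, while a split valve
has $f_j=0$ and its variable is $g_j$. List the valves in the order
$P,Q,X,Y$, and put
\[
q=\begin{pmatrix}16\\-1\\-80\\-70\end{pmatrix},\qquad
L=\begin{pmatrix}
943&-690&-700&0\\
-690&943&720&0\\
-700&720&3360&2520\\
0&0&2520&2562
\end{pmatrix}.
\]

\begin{proposition}\label{Pgap}
For the shapes $c(\theta,t)$ and every $\sigma$, we have
\[
g=tq+M(\theta,t)f,
\]
where the matrix $M(\theta,t)$ does not depend on $\sigma$, is continuous in
$(\theta,t)$, and satisfies $M(\theta_0,0)=L/5680$.
\end{proposition}

\begin{proof}
At a joined valve the vertical line is offset by the length of the contact.
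Hence, at any cut of any column, the width of the tile below exceeds the
width of the tile above by the net flow that valves bring into the column
at that cut.

Consider a column of nominal width $w$. A tile of nominal height $h$ in it
has conductance $w/h$. If no flow enters the column, its cuts are at their
nominal heights. Suppose that a unit of flow enters at the cut of nominal
height $b$. The rise of the cuts, as a function of nominal height $a$, then
vanishes at $0$ and $H$ and is linear on each side of $b$. Its slope drops
by $1/w$ at $b$. So it equals
\[
\frac{\Gamma(a,b)}{wH},\qquad\text{where }
\Gamma(a,b)=\min(a,b)\,\bigl(H-\max(a,b)\bigr).
\]
The effects of several flows add, and the nominal gaps are the entries of
$tq$. This gives the stated equation, with
\[
M_{jk}=\sum_{Z\in\{A,B,C,D\}}
\varepsilon_{Zj}\,\varepsilon_{Zk}\,
\frac{\Gamma(a_{Zj},a_{Zk})}{w_ZH}.
\]
Here $\varepsilon_{Zj}$ is $1$ if $Z$ is the target of $j$, is $-1$ if $Z$
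is its source, and is $0$ otherwise; and $a_{Zj}$ is the nominal height of
the cut of $Z$ at $j$.

At $(\theta_0,0)$, the values of $\Gamma/30$ at
\[
(41,41),\ (30,30),\ (30,41),\ (35,35),\ (35,41),\ (30,35)
\]
are $41,41,30,42,35,36$. The values of $2400/w_Z$ are $3,20,60,1$. Since
$2400\cdot71/30=5680$, the entries of $5680M$ are
\[
L_{PP}=L_{QQ}=41\cdot23,\quad L_{PQ}=-30\cdot23,\quad
L_{PX}=-35\cdot20,\quad L_{QX}=36\cdot20,
\]
\[
L_{XX}=42\cdot80,\quad L_{XY}=42\cdot60,\quad L_{YY}=42\cdot61,\quad
L_{PY}=L_{QY}=0.\qedhere
\]
\end{proof}

The matrix $L$ is positive definite. Indeed, $\Gamma$ is a positive definite
kernel on $(0,H)$, and the net flows into the columns determine $f$. So for
each $\sigma$ there is a unique pair of vectors $(\phi,\gamma)$ with
\begin{equation}\label{lcp}
\gamma=q+L\phi,\qquad \gamma_j=0\ \ (j\in\sigma),\qquad
\phi_j=0\ \ (j\notin\sigma).
\end{equation}
Table~1 gives five of these pairs, each multiplied by a positive integer
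$d$. Every row can be checked by substitution in \eqref{lcp}.

\begin{table}[ht]
\[
\begin{array}{c|r|rrrr}
\sigma& d& P&Q&X&Y\\ \hline
\{Y\}&183&2928&-183&-2040&5^*\\
\{Q,X,Y\}&476832&4694452&-10896^*&14933^*&-1660^*\\
\{X\}&42&-28&678&1^*&-420\\
\{P,X,Y\}&1560426&-28812^*&16054014&-3147^*&45730^*\\ \hline
\{X,Y\}&1344&9604&10896&17^*&20^*
\end{array}
\]
\caption{Starred entries are $d\phi_j$, and the others are $d\gamma_j$.}
\end{table}

\begin{proposition}\label{Psigns}
There is an open neighborhood $U$ of $(\theta_0,0)$ with the following
property. If $(\theta,t)\in U$ and $t>0$, and $\sigma$ is one of the five
sets in Table~1, then the variables of the valves in $T_\sigma$ have the
signs shown in the table, and all other variables are positive.
\end{proposition}

\begin{proof}
By Proposition~\ref{Pgap}, the pair $(f/(5680t),\,g/t)$ solves \eqref{lcp}
with $5680M(\theta,t)$ in place of $L$. It therefore tends to
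$(\phi,\gamma)$ as $(\theta,t)\to(\theta_0,0)$ with $t>0$. No entry of the
table is zero, so the signs are as stated.

When $t=0$, the drawing of every $T_\sigma$ is the base dissection. There
every tile has positive height, and every contact other than a valve has
positive length. By Proposition~\ref{Pheight}, this remains true nearby.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $(\theta,t)\in U$ with $t>0$. By Proposition~\ref{Psigns}, rule (F)
applies to the first four structures of Table~1. Flipping the negative
entries of each row gives
\begin{equation}\label{cycle}
\{Y\}\longrightarrow\{Q,X,Y\}\longrightarrow\{X\}
\longrightarrow\{P,X,Y\}\longrightarrow\{Y\}.
\end{equation}
No variable vanishes in these four structures, so the same cycle occurs for
all shapes close enough to $c(\theta,t)$.
\end{proof}

\begin{example}
The last row of Table~1 shows that the desired layout has structure
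$T_{\{X,Y\}}$. Every structure in \eqref{cycle} is a single flip away from
it. At each step the heuristic makes the correct flip, but it also makes a
second, incorrect one.

Informally, the reason is that the three cuts of $B$ are close together and
tend to move as one. In the state $\{Y\}$ they sit too high, so both $X$ and
$Q$ ask to be joined. These two valves then hold $B$ at incompatible
heights, and the strain releases $Q$ and $Y$. Now the cuts of $B$ sit too
low, and the same thing happens in the other direction.
\end{example}

\section{Squares.}

This section proves Theorem~\ref{thm2}. Call the eleven rectangles
{\bf blocks}. The plan is to fill each block with squares. The squares of
one block are rescaled together from one drawing to the next, so contacts
inside a block cause no trouble. What needs care is that the squares on the
two sides of a common boundary must interleave in the same way in every
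drawing.

Take a rectangle of width $w$ and height $h<w$, with one corner designated
as the {\bf start corner}. The opposite corner is the {\bf far corner}. The
two sides through the start corner are {\bf start sides}, and the other two
are {\bf far sides}. The {\bf greedy tiling} removes the largest square
containing the start corner. It then continues in the remaining rectangle,
whose far corner is unchanged.

This is Euclid's algorithm. Put $r_{-1}=w$, $r_0=h$ and
$r_{k+1}=r_{k-1}-a_kr_k$, where $a_k=\lfloor r_{k-1}/r_k\rfloor$. Stage $k$
removes $a_k$ squares of side $r_k$, in a horizontal row if $k$ is even and
in a vertical stack if $k$ is odd. The process ends exactly when $w/h$ is
rational. No four squares meet at a point, since each square spans the whole
of the side that it shares with the remaining rectangle.

The {\bf marks} of a square are its corners, the midpoints of its horizontal
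sides, and the points at $5/14$ and $9/14$ of the way along its vertical
sides. The marks of a block are those marks of its squares that lie on the
boundary of the block. Only corners matter in this section; the other marks
are for Section~4.

\begin{proposition}\label{Pmarks}
Suppose that $w/h$ is irrational. Then each start side has finitely many
marks, and the marks on the far sides accumulate only at the far corner. The
distance of a mark from an end of its side is a rational combination of $w$
and $h$. For a mark that is not a corner of the block, the following hold.
\begin{enumerate}
\item[(a)] On a horizontal side, the coefficient of $h$ is non-zero.
\item[(b)] On the vertical far side, the coefficient of $w$ is non-zero.
\item[(c)] On the vertical start side, the distance is $5h/14$ or $9h/14$.
\end{enumerate}
\end{proposition}

\begin{proof}
The vertical start side belongs to the first square, which gives (c). The
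horizontal start side belongs to the squares of stage $0$ and the first
square of stage $1$. Measured from the vertical far side, its inner marks
are at distances $w-sh$ with $s>0$ rational, and at distance
$(w-a_0h)/2$.

The horizontal far side belongs to the squares of the even stages, and the
vertical far side to those of the odd stages. The inner marks contributed by
stage $k$ are at distances $r_{k-1}-sr_k$ from the far corner, where $s$ is
rational and $0<s\le a_k$. Write $r_k=\alpha_kw+\beta_kh$. By induction,
$\alpha_k>0\ge\beta_k$ for odd $k$, and $\alpha_k\le0<\beta_k$ for even $k$.
So in $r_{k-1}-sr_k$ the coefficient of $h$ is negative when $k$ is even,
and the coefficient of $w$ is negative when $k$ is odd. Finally,
$r_k\to0$.
\end{proof}

At $\theta_0$ every block is wider than it is tall. Choose $\theta_1$ near
$\theta_0$ so that this is still true, so that $(\theta_1,0)\in U$, and so
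that the eight coordinates of $\theta_1$ are linearly independent over the
rationals. Tile the blocks greedily, with these start corners:
\[
\begin{array}{ll}
\text{lower left:}&A_1,\ B_1,\ B_2,\ C_1,\ D_1;\\
\text{upper left:}&A_3,\ B_3,\ B_4,\ C_2,\ D_2;\\
\text{lower right:}&A_2.
\end{array}
\]
Two facts can be read from Figure~1. No far corner is at a valve. Every far
side faces either the frame or a start side of another block.

\begin{proposition}\label{Pdistinct}
In the base dissection at $\theta_1$, two blocks that face each other have
no mark in common, except for points that are corners of both.
\end{proposition}

\begin{proof}
Suppose first that the blocks share a horizontal side. They have the same
width $w$, and their heights $h$ and $h'$ are sums of disjoint sets of the
$h_i$. Thus $w,h,h'$ are linearly independent, and
Proposition~\ref{Pmarks}(a) applies.

Now suppose that they face each other across a vertical line. Express the
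height of each mark in terms of the coordinates of $\theta_1$. An inner mark
of a far side involves the width of its own column, by (b). No mark from the
other column involves that width. A corner of a block is an integer
combination of the $h_i$. By (c), an inner mark of a start side has a
non-integer coefficient on exactly those $h_i$ that make up the height of
its block.

So a coincidence, other than between two corners, requires two facing start
sides whose blocks have the same height. The only facing vertical start
sides are that of $A_2$ and those of $B_2$ and $B_3$. These blocks have
heights $h_2+h_3$, $h_2$ and $h_3$.
\end{proof}

For nearby parameters, tile each block of each drawing greedily, using the
same start corners.

\begin{proposition}\label{Pstable}
For all $(\theta,t)$ close enough to $(\theta_1,0)$, the following holds.
Along every boundary between blocks, the marks from the two sides occur in
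the same order in all sixteen drawings, and consecutive marks are a positive
distance apart. The only exceptions are the two ends of a valve contact.
\end{proposition}

\begin{proof}
Call the rectangle left in a block after stage $k$ its {\bf tail}. In the
base dissection at $\theta_1$, a far side faces only finitely many marks.
So we can fix $k$ so large that no tail touches a valve, and no tail touches
a mark of a facing block except possibly at its far corner. By
Proposition~\ref{Pdistinct}, in that exceptional case the far corner is a
corner of both blocks. It is not at a valve, so it is a corner of both
blocks in all sixteen drawings.

The shapes at $(\theta_1,0)$ are irrational. Hence the quotients
$a_0,\dots,a_k$ of every block are constant for $(\theta,t)$ near
$(\theta_1,0)$. By Proposition~\ref{Pheight}, all sixteen drawings tend to
the base dissection as $(\theta,t)\to(\theta_1,0)$. So the finitely many
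marks made in stages $0,\dots,k$ move continuously, and by
Proposition~\ref{Pdistinct} they keep their order. All later marks lie on
the tails. No facing mark falls among them, so their order is determined
within their own block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Choose rational $(\theta,t)\in U$, with $t>0$, to which
Proposition~\ref{Pstable} applies. The shapes $c(\theta,t)$ are rational, so
all the greedy tilings are finite.

The drawing of $T_{\{X,Y\}}$ is a genuine layout, by the last row of
Table~1. Fill its blocks with their greedy tilings. By
Proposition~\ref{Pstable} no four squares meet at a point, so we obtain a
layout made of squares. Let $G_1$ be its contact graph. Each valve is now a
flippable contact between two squares at corners of blocks. Let $T'_\sigma$
be the transversal structure on $G_1$ in which the set of joined valves is
$\sigma$, and all other contacts are as in this layout.

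Now take the drawing of any $T_\sigma$ from Table~1, and fill its blocks in
the same way. This assigns coordinates to the segments of $T'_\sigma$ under
which every tile is a square. By the uniqueness in
Proposition~\ref{Pheight}, it is the drawing of $T'_\sigma$.

In this drawing the squares have positive size. A contact inside a block is
positive, since it is a contact of the greedy tiling. A contact with the
frame is a side of a square. A contact between blocks, other than a valve,
is positive by Proposition~\ref{Pstable}. The valves have the same signed
lengths as in $T_\sigma$. So the signs are those of
Proposition~\ref{Psigns}, rule (F) applies, and the heuristic follows the
cycle \eqref{cycle}.
\end{proof}

\section{Separating 4-cycles.}

This section proves Theorem~\ref{thm3}. Greedy tilings create many
separating $4$-cycles. I will destroy them by subdividing every square, using
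the {\bf brick} of Figure~2, a $10\times14$ rectangle made of eight squares.
The tiles of a brick divide its horizontal sides at the midpoint, and its
vertical sides at $5/14$ and $9/14$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.3]
\draw (0,0) rectangle (10,14);
\draw (0,5)--(10,5) (0,9)--(10,9) (5,0)--(5,5) (5,9)--(5,14);
\draw (4,5)--(4,9) (6,5)--(6,9) (4,7)--(6,7);
\node at (2.5,2.5){$5$}; \node at (7.5,2.5){$5$};
\node at (2.5,11.5){$5$}; \node at (7.5,11.5){$5$};
\node at (2,7){$4$}; \node at (8,7){$4$};
\node at (5,6){\small $2$}; \node at (5,8){\small $2$};
\end{tikzpicture}
\end{center}
\caption{A brick.}
\end{figure}

Take the drawings of the structures $T'_\sigma$ from Section~3, and multiply
all abscissae by $5/7$. This changes no signs, and it gives each square the
shape of a brick. Replace each of them by a brick. The tiles are again
squares, and the new corners on the boundaries of the blocks are at the
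marks.

Four tiles may now meet at a point in the interior of a block. In the
dissection for $\sigma=\{X,Y\}$, break the vertical line at each such point
and displace the pieces slightly. This gives a layout, whose contact graph I
call $G_2$. Define structures $T''_\sigma$ on $G_2$ by flipping valves, as
before.

\begin{proposition}\label{Pcycle}
The flipping heuristic for squares follows the cycle \eqref{cycle} through
the structures $T''_\sigma$.
\end{proposition}

\begin{proof}
The subdivided drawing, without the slight displacements, assigns
coordinates to the segments of $T''_\sigma$ under which every tile is a
square. So it is the drawing of $T''_\sigma$. The contacts created by the
displacements have length $0$ in it. The other contacts inside blocks are
positive, and so are the contacts with the frame. By
Proposition~\ref{Pstable}, so are the contacts between blocks, other than
the valves. The negative variables are therefore exactly the negative valves
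of Table~1, and rule (F) applies.
\end{proof}

Call a rectangle $R$ in a dissection {\bf enclosed} if it is a union of
tiles, is not the whole frame, and each of its sides lies in a side of the
frame or of a single tile outside $R$. In a layout, the tiles inside a
separating $4$-cycle form an enclosed rectangle (see~\cite{EMSV}). The
reason is that their union can have a convex corner only where two
consecutive members of the cycle meet, and a rectilinear polygon with at
most four convex corners is a rectangle. An enclosed rectangle stays
enclosed when the slight displacements shrink to zero. So it is enough to
prove the following.

\begin{proposition}\label{Penclosed}
The drawing of $T''_{\{X,Y\}}$ has no enclosed rectangle.
\end{proposition}

\begin{proof}
Suppose that $R$ is enclosed. We will use one observation repeatedly. If a
side of $R$ meets the interior of a brick or block $Z$, then the single tile
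along that side belongs to $Z$, and so the whole side lies in $Z$.

\medskip\noindent
{\it Step 1: $R$ is a union of bricks.}
Otherwise some side of $R$ meets the interior of a brick $Z$. No tile spans
the width or the height of a brick, so that side has an endpoint in the
interior of $Z$. The observation then applies to the adjacent side as well,
and $R$ is a proper subrectangle of $Z$.

The proper subrectangles of a brick are easily listed. They are the single
tiles; the three horizontal bands, and the unions of two adjacent bands; and
the pair of $2$-squares, with or without one $4$-square. Each of these has a
side that runs along at least two other tiles of the brick. So none of them
is enclosed.

\medskip
Every side of a brick runs along at least two of its tiles. Consequently,
\begin{equation}\label{whole}
\text{no side of $R$ contains a whole side of a brick outside $R$.}
\end{equation}

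\medskip\noindent
{\it Step 2: $R$ is a union of blocks.}
Otherwise some side of $R$ meets the interior of a block $Z$, and so lies in
$Z$. That side cannot cross $Z$ completely, by \eqref{whole}. So it has an
endpoint in the interior of $Z$, and as before $R$ is a proper subrectangle
of $Z$.

Consider the first brick of $R$ to be removed in the greedy tiling of $Z$.
Let $Z'$ be the rectangle that remained just before its removal. Then
$R\subseteq Z'$. That brick lies at one end of $Z'$ and spans $Z'$ in one
direction, and hence so does $R$. If $R\ne Z'$, then a side of $R$ crosses
$Z'$ completely, which contradicts \eqref{whole}. If $R=Z'$, then $Z'\ne Z$,
and the brick removed just before shares a whole side with $R$. This again
contradicts \eqref{whole}.

\medskip\noindent
{\it Step 3: $R$ is not a union of blocks.}
Suppose that it is. If a horizontal side of $R$ is not on the frame, it
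contains a horizontal side of a block. The facing block in the same column
has marks in the interior of that side, so more than one tile runs along it.
If both horizontal sides of $R$ are on the frame, then some vertical side is
not. That side runs the full height of the frame, which no tile does. In
both cases $R$ is not enclosed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By Proposition~\ref{Penclosed}, the triangulation $G_2$ has no separating
$4$-cycle. By Proposition~\ref{Pcycle}, the heuristic cycles on it.
\end{proof}

\section{Earlier and related work}

In 1940, Brooks, Smith, Stone and Tutte~\cite{BSST} identified squared
rectangles with planar electrical networks. Proposition~\ref{Pheight} is
their correspondence, with signs allowed. In this language a valve is an
ideal diode. The connection between networks of resistors and diodes and
quadratic programming goes back at least to Dennis~\cite{Den} in 1959.

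In 1993, Schramm~\cite{Sch} proved the existence and uniqueness of square
tilings with prescribed combinatorics, by means of a discrete extremal
length. This characterizes the tiling as the solution of a convex
optimization problem. The examples above are therefore an obstacle to one
particular method, and not to computing the tiling.

In 1997, Kant and He~\cite{KH} studied transversal structures under the name
of regular edge labelings. In 2009, Fusy~\cite{Fusy} showed that those of a
given triangulation form a distributive lattice. Eppstein, Mumford,
Speckmann and Verbeek~\cite{EMSV} later used this lattice to search for
layouts with special properties.

In 2013, Felsner's survey~\cite{Fel} described the flipping heuristic for
squares. A parallel method for homothetic triangles uses Schnyder woods. In
2018, Felsner, Schrezenmaier and Steiner carried the method over to regular
pentagons~\cite{FSS1} and to equiangular $K$-gons~\cite{FSS2}, and stated
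their termination conjectures.

On the sixteen structures $T_\sigma$, the heuristic is block principal
pivoting for a linear complementarity problem, also known as the Newton-min
or primal-dual active-set method. It is known that this method can cycle on
abstract problems. Ben Gharbia and Gilbert~\cite{BG} gave examples with
$P$-matrices in 2012, and a positive definite example appears in the 2015
paper of Curtis, Han and Robinson~\cite{CHR}. Those examples do not come
with a planar network or a tiling. What is new here is a cycling instance
that arises from a layout, and its realization by squares. Murty~\cite{Mur}
showed in 1974 that cycling is impossible for a $P$-matrix if one changes
only the infeasible variable of least index. That rule would succeed on
\eqref{lcp}.

The present results settle the case $K=4$, and hence the conjecture for
general $K$, in the negative. They do not decide the case of homothetic
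triangles, or that of regular pentagons~\cite[Conjecture~36]{FSS1}. They
also leave open whether the heuristic for squares terminates from a
specially chosen starting point, such as the least element of the lattice.

\begin{thebibliography}{99}

\bibitem{BG}
I.\ Ben Gharbia and J.\ Ch.\ Gilbert,
Nonconvergence of the plain Newton-min algorithm for linear complementarity
problems with a $P$-matrix,
{\it Math.\ Program.} {\bf 134} (2012), 349--364.

\bibitem{BSST}
R.\ L.\ Brooks, C.\ A.\ B.\ Smith, A.\ H.\ Stone, and W.\ T.\ Tutte,
The dissection of rectangles into squares,
{\it Duke Math.\ J.} {\bf 7} (1940), 312--340.

\bibitem{CHR}
F.\ E.\ Curtis, Z.\ Han, and D.\ P.\ Robinson,
A globally convergent primal-dual active-set framework for large-scale
convex quadratic optimization,
{\it Comput.\ Optim.\ Appl.} {\bf 60} (2015), 311--341.

\bibitem{Den}
J.\ B.\ Dennis,
{\it Mathematical Programming and Electrical Networks},
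Technology Press and Wiley, 1959.

\bibitem{EMSV}
D.\ Eppstein, E.\ Mumford, B.\ Speckmann, and K.\ Verbeek,
Area-universal and constrained rectangular layouts,
{\it SIAM J.\ Comput.} {\bf 41} (2012), 537--564.

\bibitem{Fel}
S.\ Felsner,
Rectangle and square representations of planar graphs,
in {\it Thirty Essays on Geometric Graph Theory} (J.\ Pach, ed.),
Springer, 2013, 213--248.

\bibitem{FSS1}
S.\ Felsner, H.\ Schrezenmaier, and R.\ Steiner,
Pentagon contact representations,
{\it Electron.\ J.\ Combin.} {\bf 25} (2018), \#P3.39; arXiv:2004.05942.

\bibitem{FSS2}
S.\ Felsner, H.\ Schrezenmaier, and R.\ Steiner,
Equiangular polygon contact representations,
in {\it Graph-Theoretic Concepts in Computer Science (WG 2018)},
Lecture Notes in Comput.\ Sci.\ {\bf 11159}, Springer, 2018, 203--215.

\bibitem{Fusy}
\'E.\ Fusy,
Transversal structures on triangulations: a combinatorial study and
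straight-line drawings,
{\it Discrete Math.} {\bf 309} (2009), 1870--1894.

\bibitem{KH}
G.\ Kant and X.\ He,
Regular edge labeling of 4-connected plane graphs and its applications in
graph drawing problems,
{\it Theoret.\ Comput.\ Sci.} {\bf 172} (1997), 175--193.

\bibitem{KK}
K.\ Ko\'zmi\'nski and E.\ Kinnen,
Rectangular duals of planar graphs,
{\it Networks} {\bf 15} (1985), 145--157.

\bibitem{Mur}
K.\ G.\ Murty,
Note on a Bard-type scheme for solving the complementarity problem,
{\it Opsearch} {\bf 11} (1974), 123--130.

\bibitem{Sch}
O.\ Schramm,
Square tilings with prescribed combinatorics,
{\it Israel J.\ Math.} {\bf 84} (1993), 97--118.

\end{thebibliography}
\end{document}
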